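# Solving recursive program schemes by unfolding only the root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milius and Moss proved that, in a category with coproducts and enough final coalgebras, every guarded recursive program scheme has a unique uninterpreted solution. They also proved that it has an interpreted solution in every Elgot algebra, and a unique one in every completely iterative algebra. We prove these three statements together in about a page. The original proof unfolds all recursive calls in a tree at once and needs a finality theorem in a category of monads. We unfold only the call at the root and use the uniqueness of solutions of flat equations. The background facts are proved in an appendix, so the proof assumes only textbook category theory.

## 1. Introduction

A recursive program scheme defines new operations from given ones, as in

$$\varphi(x)\approx \mathsf p(x,\varphi(\mathsf q x)). \tag{1}$$

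It is *guarded* if every right-hand side starts with a given operation.

**Known results.** For signatures on sets, guarded schemes have unique solutions in infinite trees, by arguments using orders or metrics [4, 6]. De Marchi, Ghani and Lüth [5] gave a coalgebraic solution theorem in locally finitely presentable categories, for a different notion of scheme. Milius and Moss [9] proved the general theorem considered here, using part of the argument of [5]. Later work treats higher-order schemes as rational equations in presheaves [3], and combines the theorem with GSOS rules [10]. I know of no proof of the general theorem that takes a different route from [9].

That route is as follows. Let $H$ be the functor of given operations and $T$ its monad of infinite trees.

1. For each monad $M$ with a transformation $H\to M$, put a monad structure on $HM+\mathrm{Id}$.
2. Show that this defines a well-copointed endofunctor on a comma category of monads, and that $T$ is its final coalgebra.
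3. Restrict this result to completely iterative monads.
4. Use the theorem on free completely iterative monads to turn the scheme into a coalgebra for that endofunctor.
5. Verify existence and uniqueness of uninterpreted solutions, and then treat interpreted solutions by further diagram arguments.

**What is new.** The contribution is a proof that omits items 1–4 and treats both kinds of solution together. For the scheme (1), the coalgebra of [9] sends $\varphi(t)$ to $\mathsf p(\hat t,\varphi(\mathsf q\hat t))$, where $\hat t$ is $t$ with every call unfolded once. We use instead

$$\varphi(t)\mapsto\mathsf p(t,\varphi(\mathsf qt)),\qquad \mathsf p(t,u)\mapsto \mathsf p(t,u),\qquad \mathsf qt\mapsto\mathsf qt .$$

This map has an explicit, non-recursive definition and commutes with first-order substitution. It need not be a monad morphism, and we need no monad structure on its codomain.

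The proof also gives slightly more than the corrected version of [9]. Uniqueness in completely iterative algebras holds for a weaker notion of solution. Coproduct injections need not be monic, a possibility already noted in [9]. The comparison with least fixed points takes a few lines and does not assume that the tree monad is locally continuous (Section 4).

**Credit.** Unfolding at the root is classical outermost rewriting. In coinductive programming it underlies the `mrec` operator on interaction trees [12], which follows McBride [7]. Deriving monad laws from uniqueness of solutions is a standard method [1, 8, 11].

## 2. Definitions and statement

Fix a category with binary coproducts, with injections $\mathrm{inl}$ and $\mathrm{inr}$. An algebra for a monad means an Eilenberg–Moore algebra. We write $k^*$ for Kleisli extension and use two textbook facts about monads $(S,\eta,\mu)$ and $(T,\eta',\mu')$.

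- A family $m_X:SX\to TX$ is a monad morphism if and only if $m_X\cdot\eta_X=\eta'_X$ and $m_X\cdot k^*=(m_X\cdot k)^*\cdot m_Y$ for all $k:Y\to SX$. Naturality is the case $k=\eta_X\cdot p$, and the multiplication law is the case $k=\mathrm{id}$.
- If $m:S\to T$ is a monad morphism and $\alpha:TA\to A$ is a $T$-algebra, then $\alpha\cdot m_A$ is an $S$-algebra.

### Trees and flat equations

Let $F$ be an endofunctor. A *flat equation* is a morphism $x:Z\to FZ+A$. A *solution* of $x$ in an algebra $a:FA\to A$ is a morphism $v:Z\to A$ with

$$v=[a\cdot Fv,\mathrm{id}]\cdot x .$$

The algebra is *completely iterative*, or a *cia*, if every flat equation has exactly one solution in it.

The functor $F$ is *iteratable* if each $F(-)+X$ has a final coalgebra $t_X:T^FX\to FT^FX+X$. By Lambek's lemma, $t_X$ has an inverse $[\tau_X,\eta_X]$. We say that $w:T^FX\to A$ *extends* $u:X\to A$ if $w\cdot\eta_X=u$. For $x:Z\to FZ+A$, we write $x^\infty:Z\to T^FA$ for the unique coalgebra morphism.

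Three standard facts are needed to state the theorem. The first two are from [1, 8, 11] and the third is from [2]. All three are proved in the appendix.

**(B1) First-order substitution.** The algebra $(T^FX,\tau_X)$ is a cia. Every morphism $u:X\to A$ into a cia extends to a unique $F$-algebra homomorphism $u^*:T^FX\to A$. This makes $T^F$ a monad with unit $\eta$ and Kleisli extension $(-)^*$. The family $\tau$ is natural, and $\kappa=\tau\cdot F\eta:F\to T^F$ satisfies $\tau=\mu\cdot\kappa T^F$.

**(B2) Second-order substitution.** Call a natural transformation $\sigma:G\to T^F$ *ideal* if $\sigma=\tau\cdot\sigma^0$ for some natural $\sigma^0:G\to FT^F$. If $\sigma$ is ideal and $G$ is iteratable, there is a unique monad morphism $\overline\sigma:T^G\to T^F$ whose composite with $\kappa:G\to T^G$ is $\sigma$.

**(B3) Elgot algebras.** A (complete) *Elgot algebra* is an $F$-algebra $(A,a)$ with a chosen solution $x^\circ$ of each flat equation $x$, subject to two axioms recalled in the appendix. The formulas

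$$\alpha=t_A^\circ,\qquad x^\circ=\alpha\cdot x^\infty$$

give a bijection between Elgot structures on $(A,a)$ and $T^F$-algebras $\alpha$ with $\alpha\cdot\kappa_A=a$. We call $\alpha$ the *evaluation*. Every cia is an Elgot algebra.

### Schemes

Let $H$ and $V$ be endofunctors such that $H$ and $K=H+V$ are iteratable. Write $S=T^K$, with structure $t,\tau,\eta,\mu,\kappa$. Write $T=T^H$, with structure $t',\tau',\eta',\mu',\kappa'$. The following definitions are those of [9].

A *scheme* is a natural transformation $e:V\to S$. It is *guarded* if

$$e=\tau\cdot\mathrm{inl}\cdot f\qquad\text{for some natural } f:V\to HS .$$

An (uninterpreted) *solution* of $e$ is an ideal transformation $s:V\to T$ with

$$s=\overline{[\kappa',s]}\cdot e .$$

If $e$ is guarded, then $[\kappa\cdot\mathrm{inl},e]=\tau\cdot\mathrm{inl}\cdot[H\eta,f]$ is ideal, so we can put

$$\hat e=\overline{[\kappa\cdot\mathrm{inl},e]}:S\to S .$$

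An *interpreted solution* in an $H$-algebra $(A,a)$ is a morphism $b:VA\to A$ such that $(A,[a,b])$ has an Elgot structure whose evaluation $\beta$ satisfies $\beta\cdot\hat e_A=\beta$. By (B3), this means that there is an $S$-algebra $\beta:SA\to A$, called a *witness*, with

$$\beta\cdot\kappa_A=[a,b]\qquad\text{and}\qquad\beta\cdot\hat e_A=\beta .$$

Call $b$ a *weak solution* if the second condition is replaced by $\beta\cdot e_A=b$. Precomposing with $\kappa_A\cdot\mathrm{inr}$ shows that every interpreted solution is weak. The 2006 version of [9] used the weak notion. The corrected version shows that the two notions differ in general and proves uniqueness for the stronger one.

**Theorem 1.** *Let $e$ be a guarded scheme.*

*(a) The scheme $e$ has exactly one solution $e^\dagger:V\to T$.*

*(b) In every Elgot algebra $(A,a)$ for $H$, with evaluation $\alpha$, the morphism $e^\ddagger=\alpha\cdot e^\dagger_A$ is an interpreted solution.*

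*(c) If $(A,a)$ is a cia, then $e^\ddagger$ is the only weak solution, and hence the only interpreted solution.*

## 3. The proof

Define

$$g=[H\eta,f]:K\to HS,\qquad d=H\mu\cdot gS:KS\to HS .$$

The map $d$ unfolds the root of a tree. It satisfies

$$d\cdot\mathrm{inl}=\mathrm{id},\qquad d\cdot K\eta=g,\qquad d_X\cdot Kk^*=Hk^*\cdot d_Y\quad\text{for } k:Y\to SX. \tag{2}$$

The first identity is the monad law $\mu\cdot\eta S=\mathrm{id}$. For the others, naturality of $g$ gives

$$d_X\cdot Kk=H\mu_X\cdot HSk\cdot g_Y=Hk^*\cdot g_Y.$$

Taking $k=\eta_X$ gives the second identity. Replacing $k$ by $k^*$ gives the third, since $(k^*)^*=k^*\cdot\mu_Y$.

For an $H$-algebra $(A,a)$, call $w:SX\to A$ an *unfolding* if

$$w\cdot\tau_X=a\cdot Hw\cdot d_X. \tag{3}$$

**Lemma 2.**

*(i) If $w:SX\to A$ is an unfolding, then so are $p\cdot w$, for every $H$-algebra homomorphism $p$ out of $A$, and $w\cdot k^*$, for every $k:Y\to SX$.*

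*(ii) If $A$ is a cia, every $u:X\to A$ extends to exactly one unfolding.*

*(iii) Every witness $\beta$ of a weak solution $b$ in $(A,a)$ is an unfolding.*

*Proof.* (i) The claim about $p\cdot w$ is immediate from (3). Since $k^*$ is a $K$-algebra homomorphism, (2) and (3) give

$$w\cdot k^*\cdot\tau_Y=w\cdot\tau_X\cdot Kk^*=a\cdot Hw\cdot d_X\cdot Kk^*=a\cdot H(w\cdot k^*)\cdot d_Y .$$

(ii) Since $t_X=[\tau_X,\eta_X]^{-1}$, the unfoldings extending $u$ are exactly the solutions of the flat equation $(d_X+u)\cdot t_X:SX\to HSX+A$.

(iii) The law $\beta\cdot\mu_A=\beta\cdot S\beta$ and naturality of $\kappa$ give

$$\beta\cdot\tau_A=\beta\cdot\mu_A\cdot\kappa_{SA}=\beta\cdot\kappa_A\cdot K\beta=[a,b]\cdot K\beta. \tag{4}$$

Hence $b=\beta\cdot\tau_A\cdot\mathrm{inl}\cdot f_A=a\cdot H\beta\cdot f_A$. Also $a=a\cdot H\beta\cdot H\eta_A$, so $[a,b]=a\cdot H\beta\cdot g_A$. Substituting this in (4) gives

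$$\beta\cdot\tau_A=a\cdot H\beta\cdot g_A\cdot K\beta=a\cdot H(\beta\cdot S\beta)\cdot g_{SA}=a\cdot H\beta\cdot d_A.\qquad\square$$

*Proof of Theorem 1.*

**Step 1: a solution exists.** Since $TX$ is a cia, there is a unique unfolding $h_X:SX\to TX$ extending $\eta'_X$. For $k:Y\to SX$, the maps

$$h_X\cdot k^*\qquad\text{and}\qquad(h_X\cdot k)^*\cdot h_Y$$

are unfoldings by Lemma 2(i), and both extend $h_X\cdot k$. They are equal by Lemma 2(ii). Thus $h$ is a monad morphism.

The transformation $s=\tau'\cdot Hh\cdot f$ is ideal. By (2) and (3),

$$
\begin{aligned}
h\cdot\kappa&=\tau'\cdot Hh\cdot d\cdot K\eta=\tau'\cdot Hh\cdot g=[\kappa',s],\\
h\cdot e&=\tau'\cdot Hh\cdot d\cdot\mathrm{inl}\cdot f=s .
\end{aligned}
$$

The first line says that $h=\overline{[\kappa',s]}$. The second then says that $s$ is a solution.

**Step 2: solutions give interpreted solutions.** Let $s$ be any solution and put $m=\overline{[\kappa',s]}$. Then

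$$m\cdot\hat e\cdot\kappa=[m\cdot\kappa\cdot\mathrm{inl},\,m\cdot e]=[\kappa',s],$$

so $m\cdot\hat e=m$ by the uniqueness in (B2). If $(A,a)$ is an Elgot algebra with evaluation $\alpha$, then $\beta=\alpha\cdot m_A$ is an $S$-algebra with

$$\beta\cdot\kappa_A=[a,\alpha\cdot s_A]\qquad\text{and}\qquad\beta\cdot\hat e_A=\beta.$$

So $\alpha\cdot s_A$ is an interpreted solution.

**Step 3: a cia has at most one weak solution.** By Lemma 2(iii), a witness $\beta$ of a weak solution $b$ is an unfolding extending $\mathrm{id}_A$. By Lemma 2(ii), this determines $\beta$, and hence $b=\beta\cdot e_A$.

**Step 4: the solution is unique.** The cia $(TX,\tau'_X)$ has evaluation $\mu'_X$, because $\mu'\cdot\kappa'T=\tau'$. By Steps 2 and 3, the morphism $\mu'_X\cdot s_{TX}$ is the same for all solutions $s$. Hence so is

$$s_X=\mu'_X\cdot T\eta'_X\cdot s_X=\mu'_X\cdot s_{TX}\cdot V\eta'_X .$$

Steps 1 and 4 prove (a), Step 2 proves (b), and Step 3 proves (c). $\square$

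## 4. Comparison with other semantics

The remaining theorems of [9] on interpreted solutions follow quickly. Fix a guarded scheme $e$ and an Elgot algebra $(A,a)$ with evaluation $\alpha$. Let $\beta=\alpha\cdot h_A$ be the witness of $e^\ddagger$ found above.

### The standard solution

Our flat equation for the scheme is

$$c=(d_A+\mathrm{id})\cdot t_A:SA\to HSA+A .$$

The flat equation used in [9] is $\hat e_A$ with the root split off, that is, a morphism $r$ with $[\tau_A\cdot\mathrm{inl},\eta_A]\cdot r=\hat e_A$. There the *standard* interpreted solution is defined as $r^\circ\cdot\kappa_A\cdot\mathrm{inr}$. The next statement is therefore their Fundamental Theorem.

**Corollary 3.** *For every such $r$ we have $r^\circ=c^\circ=\beta$. In particular, $r^\circ\cdot\kappa_A\cdot\mathrm{inr}=\alpha\cdot e^\dagger_A$.*

*Proof.* The definition of $h_A$ says that $h_A=c^\infty$. By Step 2, (2) and (3),

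$$h_A=h_A\cdot\hat e_A=[\tau'_A\cdot Hh_A,\eta'_A]\cdot r,$$

so also $h_A=r^\infty$. Now apply (B3). $\square$

### Fixed points

Suppose that for every $b:VA\to A$ the algebra $(A,[a,b])$ is given an Elgot structure, with evaluation $\gamma_b:SA\to A$. Put $R(b)=\gamma_b\cdot e_A$. A fixed point $b$ of $R$ is a weak solution with witness $\gamma_b$.

The two standard examples come from the following facts [2, Sections 2 and 3].

- For a contracting endofunctor of complete metric spaces, with distances at most $1$ and non-expanding maps, every nonempty algebra is a cia.
- For a locally continuous endofunctor of $\omega$-cpos and continuous maps, every algebra with a least element is an Elgot algebra under the choice of least solutions.

**Corollary 4.**

*(i) If $(A,a)$ and all $(A,[a,b])$ are cias, as in the metric case, then $e^\ddagger$ is the unique fixed point of $R$.*

*(ii) Let $H$ and $V$ be locally continuous on $\omega$-cpos, let $A$ have a least element, and choose least solutions throughout. Then $R$ is continuous and $e^\ddagger$ is its least fixed point.*

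*Proof.* By (4), $\beta$ is a $K$-algebra homomorphism into $(A,[a,e^\ddagger])$ extending $\mathrm{id}_A$. Equivalently, $\beta$ solves the flat equation $t_A$ in that algebra. The chosen solution of the same equation is $\gamma_{e^\ddagger}$.

(i) Here $\gamma_{e^\ddagger}=\beta$, so $R(e^\ddagger)=\beta\cdot e_A=e^\ddagger$. Uniqueness follows from Theorem 1(c).

(ii) The map $\gamma_b$ is the join of the chain given by $\gamma^0=\bot$ and $\gamma^{n+1}=[[a,b]\cdot K\gamma^n,\mathrm{id}]\cdot t_A$. Each term is continuous in $b$. So $R$ is continuous and has a least fixed point $b_0$.

Since $\gamma_{e^\ddagger}\le\beta$, we have $R(e^\ddagger)\le\beta\cdot e_A=e^\ddagger$, and therefore $b_0\le e^\ddagger$. Conversely, $\gamma_{b_0}$ solves $c$ by Lemma 2(iii), while $\beta=c^\circ$ is the least solution of $c$. Thus $e^\ddagger=\beta\cdot e_A\le\gamma_{b_0}\cdot e_A=b_0$. $\square$

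## Appendix. Proofs of the background facts

These results are known, and [9] also takes them from the literature. We prove them to make Theorem 1 self-contained.

### Proof of (B1)

Write $T=T^F$. Given $x:Z\to FZ+TX$, consider the coalgebra

$$[\mathrm{inl}\cdot F\mathrm{inl},\ (F\mathrm{inr}+\mathrm{id})\cdot t_X]\cdot[x,\mathrm{inr}]:\ Z+TX\to F(Z+TX)+X .$$

A map $[v,j]:Z+TX\to TX$ is a coalgebra morphism if and only if

$$j=[\tau_X\cdot Fj,\eta_X]\cdot t_X\qquad\text{and}\qquad v=[\tau_X\cdot Fv,j]\cdot x .$$

By finality, the first equation is equivalent to $j=\mathrm{id}$. The second then says that $v$ solves $x$. So $x$ has exactly one solution, and $TX$ is a cia.

The homomorphisms $TX\to A$ extending $u$ are the solutions of $(\mathrm{id}+u)\cdot t_X$. If $A$ is a cia, there is therefore exactly one, $u^*$. Uniqueness gives $\eta_X^*=\mathrm{id}$ and $(u^*\cdot k)^*=u^*\cdot k^*$.

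So $T$ is a monad, with $Tp=(\eta\cdot p)^*$ and $\mu_X=\mathrm{id}_{TX}^*$. These maps are homomorphisms. Hence $\tau$ is natural, and $\mu\cdot\kappa T=\tau\cdot F(\mu\cdot\eta T)=\tau$. $\square$

### Proof of (B2)

In this proof $K$ and $H$ are arbitrary iteratable functors, with monads $S$ and $T$ written as before. Let $\sigma=\tau'\cdot\sigma^0:K\to T$ be ideal. Give $TX$ the $K$-algebra structure $\rho_X=\mu'_X\cdot\sigma_{TX}$. For $v:Z\to TX$, naturality gives

$$\rho_X\cdot Kv=v^*\cdot\sigma_Z=\tau'_X\cdot Hv^*\cdot\sigma^0_Z, \tag{5}$$

where $v^*:TZ\to TX$ is the Kleisli extension for $T$. In particular, $\rho_X\cdot Kv^*=(v^*)^*\cdot\sigma_{TZ}=v^*\cdot\rho_Z$. So $v^*$ is also a $K$-algebra homomorphism.

We show that $(TX,\rho_X)$ is a cia. Given $x:Z\to KZ+TX$, form the flat equation

$$[\mathrm{inl},\ (\sigma^0_Z+\mathrm{id})\cdot x]\cdot t'_Z:\ TZ\to HTZ+TX .$$

A map $w$ solves it in $(TX,\tau'_X)$ if and only if

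$$w\cdot\tau'_Z=\tau'_X\cdot Hw\qquad\text{and}\qquad w\cdot\eta'_Z=[\tau'_X\cdot Hw\cdot\sigma^0_Z,\mathrm{id}]\cdot x .$$

The first equation says that $w=v^*$, where $v=w\cdot\eta'_Z$. By (5), the second then says that $v$ solves $x$ in $(TX,\rho_X)$. There is exactly one such $w$, so there is exactly one such $v$.

By (B1), there is a unique $K$-algebra homomorphism $m_X:SX\to TX$ extending $\eta'_X$. For $k:Y\to SX$, both $m_X\cdot k^*$ and $(m_X\cdot k)^*\cdot m_Y$ are $K$-algebra homomorphisms extending $m_X\cdot k$, so they are equal. Thus $m$ is a monad morphism. By (5), $m\cdot\kappa=\rho\cdot K\eta'=\sigma$.

Finally, let $n$ be any monad morphism with $n\cdot\kappa=\sigma$. By (5),

$$n_X\cdot\tau_X=n_X\cdot\mu_X\cdot\kappa_{SX}=n_X^*\cdot\sigma_{SX}=\rho_X\cdot Kn_X .$$

So $n_X$ is a $K$-algebra homomorphism extending $\eta'_X$, and $n=m$. $\square$

### Proof of (B3)

Write $T=T^F$. The axioms of an Elgot algebra are the following.

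*Functoriality.* If $p$ is a morphism of $(F(-)+A)$-coalgebras from $x$ to $y$, then $x^\circ=y^\circ\cdot p$.

*Compositionality.* For $x:Z\to FZ+Y$ and $y:Y\to FY+A$,

$$((\mathrm{id}+y^\circ)\cdot x)^\circ=(y\boxplus x)^\circ\cdot\mathrm{inl},$$

where

$$y\boxplus x=([F\mathrm{inl},F\mathrm{inr}]+\mathrm{id}_A)\cdot(\mathrm{id}_{FZ}+y)\cdot[x,\mathrm{inr}]:\ Z+Y\to F(Z+Y)+A .$$

By finality, the functorial assignments are exactly those of the form $x^\circ=\alpha\cdot x^\infty$ for a morphism $\alpha:TA\to A$, and then $\alpha=t_A^\circ$. Since $x^\infty=[\tau_A\cdot Fx^\infty,\eta_A]\cdot x$, such an assignment consists of solutions if and only if

$$\alpha\cdot\eta_A=\mathrm{id}\qquad\text{and}\qquad\alpha\cdot\tau_A=a\cdot F\alpha. \tag{6}$$

Now take $x$ and $y$ as in the compositionality axiom. Every $k:Y\to TA$ satisfies

$$k^*\cdot x^\infty=[\tau_A\cdot F(k^*\cdot x^\infty),k]\cdot x .$$

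Take $k=\eta_A\cdot u$ for $u:Y\to A$, and then $k=y^\infty$. In each case the right-hand side below satisfies the equation defining the left-hand side, so

$$((\mathrm{id}+u)\cdot x)^\infty=Tu\cdot x^\infty,\qquad (y\boxplus x)^\infty=[(y^\infty)^*\cdot x^\infty,\ y^\infty].$$

Compositionality therefore reads

$$\alpha\cdot T\alpha\cdot Ty^\infty\cdot x^\infty=\alpha\cdot\mu_A\cdot Ty^\infty\cdot x^\infty .$$

This follows from $\alpha\cdot T\alpha=\alpha\cdot\mu_A$. It also implies that law, on taking $y=t_A$ and $x=t_{TA}$.

So Elgot structures on $(A,a)$ correspond to $T$-algebras satisfying (6). Every $T$-algebra satisfies $\alpha\cdot\tau_A=\alpha\cdot\mu_A\cdot\kappa_{TA}=\alpha\cdot\kappa_A\cdot F\alpha$, and $F\alpha$ has the right inverse $F\eta_A$. For a $T$-algebra, (6) is therefore equivalent to $\alpha\cdot\kappa_A=a$.

Finally, if $(A,a)$ is a cia, then $\alpha=\mathrm{id}_A^*$ satisfies (6). Both $\alpha\cdot T\alpha$ and $\alpha\cdot\mu_A$ are homomorphisms extending $\alpha$, so they are equal by (B1). Hence every cia is an Elgot algebra. $\square$
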